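\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[a4paper,textwidth=150mm,textheight=245mm,centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the sum bound for nontrivial cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a family of sets nontrivial if no point lies in all its members,
and call several families cross-intersecting if sets taken from
different families always meet.

Zhang recently found the largest total size of $m\ge3$ nontrivial
cross-intersecting families in $\binom{[n]}k$ for $n>2k$, together
with all extremal configurations. We give a short, self-contained
proof of his theorem, including the equality cases. The main step is
an extremal choice of a nontrivial family. It forces the family to
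contain all $k$-sets through certain sets of points, and the rest of
the proof is counting. Neither the Kruskal--Katona theorem nor any of
its variants for nontrivial families is needed.
\end{abstract}

\section{Introduction}

We write $[i,j]=\{i,\ldots,j\}$, $[n]=[1,n]$ and $[0]=\emptyset$.
The collection of $k$-subsets of $[n]$ is denoted by $\binom{[n]}k$.
The \emph{core} of a nonempty family is the intersection of its
members, and the family is \emph{nontrivial} if its core is empty.
We call $\mathcal A_1,\ldots,\mathcal A_m$ \emph{cross-intersecting}
if no member of $\mathcal A_i$ is disjoint from a member of
$\mathcal A_j$ for $i\ne j$. A family is \emph{intersecting} if it has
no two disjoint members.

By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, an intersecting family
in $\binom{[n]}k$ has at most $\binom{n-1}{k-1}$ members when
$n\ge2k$. For $n>2k$, the families attaining this bound have a common
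point. The nontrivial case is due to Hilton and Milner.

\begin{thm}[Hilton--Milner \cite{HM}]\label{hm}
For $n>2k\ge4$, the largest size of a nontrivial intersecting family
in $\binom{[n]}k$ is
\[
h=\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1.
\]
\end{thm}

The value $h$ is attained by $[2,k+1]$ together with all $k$-sets that
contain $1$ and meet $[2,k+1]$.

The total size of $m$ cross-intersecting families was bounded by
Hilton \cite{Hilton}, who allowed empty families; see also
Borg \cite{Borg}. Two nonempty families were treated by Hilton and
Milner \cite{HM} and, for unequal uniformities, by Frankl and
Tokushige \cite{FT}. M\"ors \cite{Mors} showed that two nontrivial
cross-intersecting families cannot both have more than $h$ members;
see also F\"uredi \cite{Furedi}. The largest sum for two such families
was found by Frankl.

\begin{thm}[Frankl \cite{Frankl}]
If $n>2k$ and $\mathcal A,\mathcal B\subseteq\binom{[n]}k$ are
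nontrivial and cross-intersecting, then
\[
|\mathcal A|+|\mathcal B|
\le\binom nk-2\binom{n-k}k+\binom{n-2k}k+2.
\]
\end{thm}

Equality holds for two disjoint sets and the family of all sets
meeting both. Zhang \cite{Zhang} showed that other configurations are
optimal as soon as there are three families.

\subsection{Main result}

For $k\ge2$, consider the nontrivial intersecting family
\[
\mathcal M=\bigl\{[k],\ [k,2k-1],\ [k-1]\cup\{k+1\}\bigr\},
\]
and let $\mathcal N$ consist of the $k$-subsets of $[n]$ that meet all
three of its members. Then $\mathcal N\supseteq\mathcal M$ is
nontrivial, and inclusion--exclusion shows that its size is
\[
g=\binom nk-2\binom{n-k}k-\binom{n-k-1}{k-1}+\binom{n-2k+1}k.
\]
Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Zhang \cite{Zhang}]\label{main}
Suppose that $m\ge3$, $n>2k$, and
$\mathcal A_1,\ldots,\mathcal A_m\subseteq\binom{[n]}k$ are nonempty,
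nontrivial and cross-intersecting. Then
\[
\sum_{i=1}^m|\mathcal A_i|\le M:=\max\{mh,\ g+3(m-1)\}.
\]
After permuting the points and the families, the cases of equality are
exactly the following:
\begin{enumerate}
\item[\textup{(i)}] $M=mh$, and all the $\mathcal A_i$ equal one
nontrivial intersecting family of maximum size;
\item[\textup{(ii)}] $M=g+3(m-1)$, $\mathcal A_1=\mathcal N$, and
$\mathcal A_i=\mathcal M$ for $i\ge2$.
\end{enumerate}
\end{thm}

\subsection{Main ideas}

The proof in \cite{Zhang} treats shifted and critically shifted
families separately. It relies on the Kruskal--Katona theorem, the
theorem of M\"ors, and a lexicographic comparison of Wu and
Zhang \cite{WZ}. It also requires an induction over unequal
uniformities, and it obtains the equality cases by undoing the shifts.
The proof below needs none of these steps.

Like Zhang, we pass to a weighted sum $(m-1)|\mathcal A|+|\mathcal B|$.
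We take $\mathcal B$ to be the largest family and $\mathcal A$ to be
the \emph{union} of the others. With this choice, the equality cases
can be read off from the two sizes.

Keeping both sizes fixed and $\mathcal A$ nontrivial, we maximize
successively the numbers of members of $\mathcal A$ containing
$[1],[2],\ldots,[k]$. We then slice $\mathcal A$ according to the first
point $j$ that a member omits. The key fact, Lemma~\ref{normal}(iii),
is that if the $j$th slice has core $Q$, then $\mathcal A$ contains
every $k$-set through $Q\cup\{j\}$. If some core has at most two
points, all members of $\mathcal B$ therefore meet a fixed set of at
most three points, and we obtain the bound $mh$. If every core has at
least three points, double counting gives
$|\mathcal B|\le g-\frac{n-k}k(|\mathcal A|-3)$, which also suffices.

Several ingredients come from earlier work, although we prove all of
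them. The compressions are those of Daykin \cite{Daykin}. Huang and
Kupavskii \cite{HK} developed versions that preserve prescribed
substructures, and Huang \cite{Huang} applied them to an extremal
nontrivial pair to solve the product problem. These two papers are the
closest in method to Section~3. Slices of the above kind appear in
\cite{WZ,Zhang}. The count in Lemma~\ref{slope} is the one Zhang uses
when contracting generators; for the method of biregular graphs, see
Kupavskii and Zakharov \cite{KZ}.

Section~2 contains three counting lemmas, and Section~3 establishes
the structure of an extremal pair. In Section~4 we bound the weighted
sum and deduce Theorem~\ref{main}.

\section{Auxiliary inequalities}

Until the final subsection, we assume $k\ge3$ and $n>2k$, and all
families lie in $\binom{[n]}k$. Let $N(\mathcal F)$ be the family of
$k$-sets disjoint from at least one member of $\mathcal F$, and let
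$\overline N(\mathcal F)=\binom{[n]}k\setminus N(\mathcal F)$.
For $1\le r,p\le k$, put
\[
v=n-k,\qquad \lambda=\frac vk,\qquad e_r=\binom{v-r}{k-1},\qquad
f(p)=e_1+\cdots+e_p=\binom vk-\binom{v-p}k.
\]
Note that $v>k$ and that $e_r$ is nonincreasing. In this notation,
\begin{equation}\label{hg}
h=\binom{n-1}{k-1}-f(1)+1,\qquad
\binom nk-g=\binom vk+f(1)+f(k-1).
\end{equation}

We begin with two numerical facts.

\begin{lem}\label{numbers}
The following hold.
\begin{enumerate}
\item[\textup{(i)}] $g+3\lambda<(\lambda+1)h$.
\item[\textup{(ii)}] If $t\ge2$ and $p_1,\ldots,p_t$ are positive
integers with sum $k$, then
\[
f(p_1)+\cdots+f(p_t)\ge f(1)+f(k-1)+\lambda(t-2).
\]
The inequality is strict if $t=2$ and $p_1,p_2\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\lambda(h-1)=\binom{n-1}k-\binom vk$, equation \eqref{hg} gives
\[
g-h=\lambda(h-1)-f(k-1)-1.
\]
Part (i) follows because $f(k-1)+1\ge e_1+1\ge v>2\lambda$.

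For (ii), observe that
\[
f(p)+f(p')-f(1)-f(p+p'-1)=\sum_{r=2}^p(e_r-e_{r+p'-1})\ge0.
\]
This is strict when $p,p'\ge2$, since $e_2-e_3=\binom{v-3}{k-2}>0$.
Repeated application gives $\sum_if(p_i)\ge(t-1)e_1+f(k-t+1)$.
Finally, $f(k-1)-f(k-t+1)\le(t-2)e_2$, and
$e_1-e_2=\binom{v-2}{k-2}\ge v-2>\lambda$.
\end{proof}

The next lemma shows how quickly the neighborhood of a family with a
given core grows. For $2\le q\le k$, let
\[
\theta_q=\binom{v-2}{k-2}\Big/\binom{v-q}{k-q}
=\prod_{i=2}^{q-1}\frac{v-i}{k-i}.
\]
These numbers increase with $q$. Moreover, $\theta_2=1$ and
$\theta_3=\frac{v-2}{k-2}>\lambda$.

\begin{lem}\label{slope}
Let $\mathcal X$ be a nonempty family whose members all avoid a point
$x$ and contain a set $Q$ of size $q\ge2$. Then at least
$e_1+\theta_q(|\mathcal X|-1)$ members of $N(\mathcal X)$ contain $x$.
\end{lem}

\begin{proof}
We use downward induction on $q$. If $q=k$, then $|\mathcal X|=1$ and
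the count is $e_1$. Otherwise, take a point $y\notin Q$ lying in some
member. Let $\mathcal X'$ consist of the members containing $y$, and
let $\mathcal X''=\mathcal X\setminus\mathcal X'$. By induction, at
least $e_1+\theta_q(|\mathcal X'|-1)$ members of $N(\mathcal X')$
contain $x$. All of them avoid $y$.

Now work outside $Q\cup\{x,y\}$. There each $(k-q)$-set is disjoint
from $\binom{v-2}{k-2}$ sets of size $k-2$, and each $(k-2)$-set is
disjoint from $\binom{v-q}{k-q}$ sets of size $k-q$. By double
counting, at least $\theta_q|\mathcal X''|$ of the $(k-2)$-sets are
disjoint from $X\setminus Q$ for some $X\in\mathcal X''$. Adding $x$
and $y$ to each of them gives that many further members of
$N(\mathcal X)$.
\end{proof}

The last lemma identifies $\mathcal M$ in the case of equality.

\begin{lem}\label{triple}
If $\mathcal A$ is a nontrivial intersecting family with three members
and $|\overline N(\mathcal A)|=g$, then $\mathcal A$ is isomorphic to
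$\mathcal M$.
\end{lem}

\begin{proof}
Name the members $A_1,A_2,A_3$ so that $P=A_1\cap A_2$ is a smallest
pairwise intersection. The pairwise intersections are nonempty and
disjoint, so $p=|P|$ satisfies $1\le p\le k/2$. Three disjoint classes
in $N(\mathcal A)$ are the $k$-sets avoiding $A_1$, those avoiding
$A_2$ and meeting $A_1$, and those avoiding $A_3$ and meeting $P$.
Their sizes are $\binom vk$, $f(k-p)$ and $f(p)$. By \eqref{hg} and
Lemma~\ref{numbers}(ii), we must have $p=1$, and these classes exhaust
$N(\mathcal A)$.

There are $v-1\ge k$ points outside $A_3\cup P$. If both $A_1$ and
$A_2$ had a point there, some $k$-set of such points would meet both
and would lie in none of the classes. So we may assume
$A_1\setminus P\subseteq A_3$. The remaining point of $A_3$ lies in
$A_2\setminus P$, because $A_3$ meets $A_2$. This describes
$\mathcal M$.
\end{proof}

\section{Compressions, slices and cores}

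This section proves the structural fact on which the argument rests.
We first recall the compressions that it uses.

\subsection{Compressions}

Let $U,V$ be disjoint nonempty sets of equal size. The
\emph{$(U,V)$-compression} of a family $\mathcal F$ replaces each
member $F$ satisfying $F\cap(U\cup V)=V$ by $(F\setminus V)\cup U$,
unless that set is already in $\mathcal F$. It preserves
$|\mathcal F|$.

Fix a set $Q$ and a point $x\notin Q$. Call $(U,V)$ \emph{allowed} if
$x\in U$ and $(U\cup V)\cap Q=\emptyset$. Given a pair
$(\mathcal A,\mathcal B)$, choose an allowed compression that changes
$\mathcal A$, with $|U|$ as small as possible, and apply it to both
families. We call this a \emph{step toward $x$ outside $Q$}.

A step moves no set containing $x$ and preserves the intersection of
each set with $Q$. It increases the number of members of $\mathcal A$
containing $x$, so every sequence of such steps is finite. A step is
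available whenever there are $k$-sets $A$ and $F$ with
\begin{equation}\label{available}
A\in\mathcal A,\qquad F\notin\mathcal A,\qquad x\in F\setminus A,
\qquad A\cap Q=F\cap Q,
\end{equation}
since $(F\setminus A,A\setminus F)$ is then allowed and changes
$\mathcal A$.

\begin{lem}\label{step}
A step preserves cross-intersection.
\end{lem}

\begin{proof}
Suppose that $A\in\mathcal A$ and $B\in\mathcal B$ become disjoint.
Exactly one of them moves, since every moved set acquires $U$. It
follows that both $A$ and $B$ avoid $U$, and that $V'=A\cap B$ is a
nonempty subset of $V$.

If $V'\ne V$, choose $U'\subseteq U$ with $x\in U'$ and $|U'|=|V'|$.
Minimality gives $(A\setminus V')\cup U'\in\mathcal A$, and this set is
disjoint from $B$. If $V'=V$, the set that stays does so because its
replacement is already in its family. That replacement is disjoint
from the other of $A,B$. Either way, the original families were not
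cross-intersecting.
\end{proof}

As a first application, we recover the inequality of Hilton and
Milner \cite{HM} for two nonempty families, in the form needed later.

\begin{lem}\label{nonempty}
Let $\mathcal X,\mathcal Y$ be nonempty and cross-intersecting, and let
$x\ne y$. Suppose that every member of $\mathcal X$ meets $\{x,y\}$ in
$\{y\}$, and every member of $\mathcal Y$ meets it in $\{x\}$. Then
\[
|\mathcal X|+|\mathcal Y|\le\binom{n-2}{k-1}-e_1+1.
\]
\end{lem}

\begin{proof}
Take steps toward a third point $z$, outside $\{x,y\}$, for as long as
possible. Suppose that some member of $\mathcal X$ still avoids $z$.
By \eqref{available}, $\mathcal X$ contains every $k$-set that contains
$y,z$ and avoids $x$. As $n>2k$, every member of $\mathcal Y$ must then
contain $z$.

Thus $z$ is in the core of one family, by symmetry $\mathcal X$. Of
the $\binom{n-2}{k-1}$ sets containing $x$ and avoiding $y$,
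Lemma~\ref{slope} with $Q=\{y,z\}$ excludes at least
$e_1+|\mathcal X|-1$ from $\mathcal Y$.
\end{proof}

\subsection{Slices of an extremal pair}

Write $\langle R\rangle$ for the family of all $k$-sets containing $R$.
Given $\mathcal A$ and $j\in[k]$, put
\[
d_j=|\mathcal A\cap\langle[j]\rangle|,\qquad
\mathcal S_j=\{A\in\mathcal A:[j-1]\subseteq A,\ j\notin A\}.
\]
The \emph{slices} $\mathcal S_j$ partition $\mathcal A\setminus\{[k]\}$.
If $\mathcal S_j$ is nonempty, we denote its core by $Q_j$. Thus
$[j-1]\subseteq Q_j$ and $j\notin Q_j$.

Consider all cross-intersecting pairs $(\mathcal A,\mathcal B)$ with
two given sizes and with $\mathcal A$ nonempty and nontrivial. Call
such a pair \emph{extremal} if $(d_1,\ldots,d_k)$ is lexicographically
largest among them.

\begin{lem}\label{normal}
An extremal pair has the following properties, for each $j\in[k]$.
\begin{enumerate}
\item[\textup{(i)}] If $u>j$, at most $d_j$ members of $\mathcal A$
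contain $[j-1]\cup\{u\}$. Moreover, $[k]\in\mathcal A$.
\item[\textup{(ii)}] If $j<u\le k$ and
$\mathcal S_{j+1},\ldots,\mathcal S_u$ are empty, then every member of
$\mathcal S_j$ avoids $u$.
\item[\textup{(iii)}] If $\mathcal S_j\ne\emptyset$, then
$\langle Q_j\cup\{j\}\rangle\subseteq\mathcal A$.
\item[\textup{(iv)}] If $\mathcal S_2=\emptyset$, then
$|\mathcal S_1|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
If the first assertion of (i) failed, interchanging $j$ and $u$ would
increase $d_j$ without changing $d_1,\ldots,d_{j-1}$. That assertion
shows successively that $d_1,\ldots,d_k$ are positive, so
$[k]\in\mathcal A$. In (ii), the $d_j$ members containing $[j]$ all
contain $u$. By (i), no other member contains $[j-1]\cup\{u\}$.

To prove (iii), suppose that some $F\in\langle Q_j\cup\{j\}\rangle$ is
not in $\mathcal A$. Take steps toward $j$ outside $Q_j$. As long as no
member of $\mathcal S_j$ has moved, the members containing $[j-1]$ are
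unchanged, so \eqref{available} holds for $F$ and any
$A\in\mathcal S_j$. Hence some step, say with the pair $(U,V)$, moves a
member of $\mathcal S_j$. Stop after the first such step, and call the
resulting family $\mathcal A'$.

The family $\mathcal A'$ has the same $d_1,\ldots,d_{j-1}$ as
$\mathcal A$ and a larger $d_j$. By extremality and Lemma~\ref{step},
its members have a common point $u$. Since $V$ is nonempty and disjoint
from the core $Q_j$, some $A^*\in\mathcal S_j$ does not contain $V$ and
has not moved. Therefore $u\in A^*$, and in particular $u\ne j$. Also
$u\notin Q_j$, because the steps preserve intersections with $Q_j$ and
$\mathcal A$ is nontrivial. Thus $u>j$. The $d_j$ members of
$\mathcal A$ containing $[j]$ have not moved either, so they contain
$u$. Together with $A^*$, they are $d_j+1$ members of $\mathcal A$
containing $[j-1]\cup\{u\}$, contrary to (i).

For (iv), nontriviality gives $\mathcal S_1\ne\emptyset$, and (ii)
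gives $2\notin Q_1$. If $|\mathcal S_1|>1$, then $|Q_1|<k$, and (iii)
supplies a member containing $1$ but not $2$. This contradicts
$\mathcal S_2=\emptyset$.
\end{proof}

\section{Weighted bounds}

We now bound a weighted sum for two families, only one of which is
required to be nontrivial. Theorem~\ref{main} will follow directly.

\subsection{The two-family bound}

\begin{thm}\label{weighted}
Let $k\ge3$ and $n>2k$, and let $a\ge2$ be real. Suppose that
$\mathcal A,\mathcal B\subseteq\binom{[n]}k$ are cross-intersecting,
$\mathcal A$ is nontrivial, $|\mathcal A|\ge3$ and $|\mathcal B|\ge h$.
Then
\[
a|\mathcal A|+|\mathcal B|\le\max\{(a+1)h,\ g+3a\}.
\]
Equality requires $(|\mathcal A|,|\mathcal B|)=(h,h)$ or $(3,g)$.
\end{thm}

\begin{proof}
Put $s=|\mathcal A|$ and $b=|\mathcal B|$. We will show that
\begin{equation}\label{alternatives}
s=b=h,\qquad\text{or}\qquad 2s+b<3h,\qquad\text{or}\qquad
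b\le g-\lambda(s-3).
\end{equation}
This implies the theorem. The first alternative gives $as+b=(a+1)h$.
The second gives $s<h$, as $b\ge h$, and hence $as+b<(a+1)h$. Suppose
that the third holds. If $a<\lambda$, then $as+b\le g+3a$, with
equality only for $(s,b)=(3,g)$. If $a\ge\lambda$, then
Lemma~\ref{numbers}(i) gives $\lambda s+b<(\lambda+1)h$, so again $s<h$
and $as+b<(a+1)h$.

Since \eqref{alternatives} involves only the sizes, we may assume that
the pair is extremal. Let $s_j=|\mathcal S_j|$, and let $b_j$ count the
members of $\mathcal B$ with least element $j$. Put
\[
\beta_j=\binom{n-j}{k-1}-e_1,\qquad c=\binom{n-2}{k-2},\qquad
c'=\binom{n-3}{k-2}.
\]
Pascal's identity gives
\begin{equation}\label{pascal}
h=\beta_1+1=c+\beta_2+1=c+c'+\beta_3+1.
\end{equation}

We use two observations. First, if
$\langle R\rangle\subseteq\mathcal A$ and $|R|\le k$, then every member
of $\mathcal B$ meets $R$, because $n>2k$. Second, a member of
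$N(\mathcal S_j)$ that contains $j$ has least element $j$. Thus
$b_j\le\beta_j$ whenever $\mathcal S_j\ne\emptyset$, and
Lemma~\ref{slope} gives
\begin{equation}\label{slice}
s_j+b_j\le\beta_j+1
\qquad\text{if $\mathcal S_j\ne\emptyset$ and $|Q_j|\ge2$}.
\end{equation}

The slice $\mathcal S_1$ is nonempty. Let $q$ be the least size of the
core of a nonempty slice. If $q=0$, Lemma~\ref{normal}(iii) gives
$\langle\{1\}\rangle\subseteq\mathcal A$, and so $b=b_1\le\beta_1<h$.
This is impossible, and three cases remain.

\medskip
\noindent\textit{Case 1: $q=1$.}
The minimum is attained by $\mathcal S_1$ or $\mathcal S_2$, and
Lemma~\ref{normal}(iv) shows that $\mathcal S_2\ne\emptyset$ in either
event. By part (iii) of that lemma,
$\langle\{1,u\}\rangle\subseteq\mathcal A$ for some $u\ne1$. Part (i)
then gives $\langle[2]\rangle\subseteq\mathcal A$.

Fix $y\in Q_1$, and let $b_1'$ count the members of $\mathcal B$ that
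contain $1$ and avoid $y$. Then
\[
s=c+s_1+s_2,\qquad b=b_1+b_2\le c+b_1'+b_2.
\]
Both $b_1'$ and $b_2$ are at most $\beta_2$, since $\mathcal S_1$ and
$\mathcal S_2$ are nonempty. As $b\ge h=c+\beta_2+1$, both are
positive. Lemma~\ref{nonempty} therefore bounds each of $s_1+b_1'$ and
$s_2+b_2$ by $\beta_2+1$. Hence $s+b\le2h$, and
$2s+b\le4h-b\le3h$. Equality forces $s=b=h$, so \eqref{alternatives}
holds.

\medskip
\noindent\textit{Case 2: $q=2$.}
Choose $j$ with $|Q_j|=2$, and put $R=Q_j\cup\{j\}$. Then $j\le3$,
$1\in R$ and $\langle R\rangle\subseteq\mathcal A$. We first relabel
the points other than $1$ so that $R=[3]$ and
\begin{enumerate}
\item[(a)] some member of $\mathcal A$ contains $1$ and avoids $3$;
\item[(b)] each nonempty slice among
$\mathcal S_1,\mathcal S_2,\mathcal S_3$ has a core of size at least $2$.
\end{enumerate}
If $\mathcal S_2=\emptyset$, Lemma~\ref{normal}(iv) forces $j=3$, and
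no relabeling is needed. Otherwise $d_2<d_1$, so Lemma~\ref{normal}(i)
shows that each $u\ne1$ is avoided by a member containing $1$. Thus (a)
holds under any relabeling that fixes $1$, and so does (b) for
$\mathcal S_1$ and $\mathcal S_3$. It remains to choose the point
$y\in R\setminus\{1\}$ that receives the label $2$. If $2\in R$, take
$y=2$. If not, $\mathcal S_2$ includes all members of
$\langle R\rangle$ that avoid $2$, so $Q_2\subseteq R$, and we take
$y\in Q_2\setminus\{1\}$. Every member containing $1$ and avoiding $y$
then contains the old point $2$, which gives (b).

From here on, the notation refers to the new labels, and extremality is
not used. We claim that
\begin{equation}\label{three}
2s_i+b_i\le c'+\beta_i+1\qquad(i=1,2,3),
\end{equation}
with equality only if $s_i=c'$. For a nonempty slice, (b) gives
$s_i\le c'$, and the claim follows from \eqref{slice}. If
$\mathcal S_i$ is empty, then $i\in\{2,3\}$. By nontriviality or by
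(a), some member of $\mathcal A$ avoids $i$ and omits at most one point
of $[i-1]$. It is disjoint from at least $e_2$ of the $k$-sets with
least element $i$. Hence
\[
b_i\le\beta_i+e_1-e_2=\beta_i+\binom{v-2}{k-2}\le\beta_i+c',
\]
and \eqref{three} is strict.

Since $\langle[3]\rangle\subseteq\mathcal A$ has $c-c'$ members, we
have $s=c-c'+s_1+s_2+s_3$ and $b=b_1+b_2+b_3$. By \eqref{three} and
\eqref{pascal},
\[
2s+b\le2(c-c')+3c'+\beta_1+\beta_2+\beta_3+3=3h.
\]
Suppose that equality holds. Then $s_1=s_2=s_3=c'$. In particular,
$\langle[2]\rangle\subseteq\mathcal A$, so $b_3=0$, and equality in
\eqref{three} gives $c'=\beta_3+1$. Therefore $s=c+2c'=h$ and $b=h$.
Again \eqref{alternatives} holds.

\medskip
\noindent\textit{Case 3: $q\ge3$.}
Let $1=j_1<\cdots<j_t$ be the indices of the nonempty slices. Put
$j_{t+1}=k+1$ and $p_i=j_{i+1}-j_i$, so that $p_1+\cdots+p_t=k$. We
have $t\ge2$, since otherwise Lemma~\ref{normal}(iv) would give $s=2$.

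We count the members of $N(\mathcal A)$ by their least elements. Since
$[k]\in\mathcal A$, all $\binom vk$ sets with least element above $k$
are included. By Lemma~\ref{slope}, at least $e_1+\lambda(s_{j_i}-1)$
members have least element $j_i$. For $1\le r<p_i$,
Lemma~\ref{normal}(ii) shows that a member of $\mathcal S_{j_i}$ avoids
all of $[j_i,j_i+r]$. It is therefore disjoint from $e_{r+1}$ of the
$k$-sets with least element $j_i+r$. As $\sum_is_{j_i}=s-1$, adding
these counts gives
\begin{align*}
\binom nk-b\ge|N(\mathcal A)|
&\ge\binom vk+\sum_{i=1}^tf(p_i)+\lambda(s-1-t)\\
&\ge\binom vk+f(1)+f(k-1)+\lambda(s-3),
\end{align*}
where the last step is Lemma~\ref{numbers}(ii). By \eqref{hg}, this is
the third alternative in \eqref{alternatives}.
\end{proof}

Taking $\mathcal A=\mathcal B$ and letting $a\to\infty$ shows that a
nontrivial intersecting family has at most $h$ members when $k\ge3$.
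So even Theorem~\ref{hm}, which identifies the families in
Theorem~\ref{main}(i), need not be assumed.

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=1$ there are no such families, since no singleton meets two
different singletons. For $k\ge2$, the configurations in (i) and (ii)
satisfy the hypotheses and have total size $M$. We must show that every
configuration with total size at least $M$ is one of them.

Let $k=2$. Then $h=g=3$, $M=3m$, and $\mathcal M=\mathcal N$ is a
triangle. Every nontrivial graph contains a triangle or two disjoint
edges. If one family contains a triangle, each other family lies in it
and, being nontrivial, equals it. The same then holds for the first
family, which gives (i) and (ii). Otherwise, each family contains two
disjoint edges. Cross-intersection confines all the families to the
same four points, and no edge of one of these disjoint pairs can belong
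to another family. Since $K_4$ has three perfect matchings, $m=3$ and
the total size is $6<M$.

Now let $k\ge3$ and $\sum_i|\mathcal A_i|\ge M$. We may assume that
$\mathcal A_1$ is a largest family, so $|\mathcal A_1|\ge h$. Put
\[
\mathcal A=\mathcal A_2\cup\cdots\cup\mathcal A_m.
\]
This family is nontrivial. It has at least three members, since
otherwise $\mathcal A_2=\mathcal A_3$ would consist of two disjoint
sets. As $\mathcal A_1\subseteq\overline N(\mathcal A)$,
Theorem~\ref{weighted} with $a=m-1$ gives
\[
M\le\sum_{i=1}^m|\mathcal A_i|
\le(m-1)|\mathcal A|+|\overline N(\mathcal A)|\le M.
\]
Equality holds throughout. Thus
$\mathcal A_2=\cdots=\mathcal A_m=\mathcal A$ and
$\mathcal A_1=\overline N(\mathcal A)$, and
$(|\mathcal A|,|\mathcal A_1|)$ is $(h,h)$ or $(3,g)$. Since $m\ge3$,
the family $\mathcal A$ is intersecting, so
$\mathcal A\subseteq\mathcal A_1$. If the sizes are $(h,h)$, then
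$\mathcal A_1=\mathcal A$, and we have (i). If they are $(3,g)$,
Lemma~\ref{triple} gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Borg}
P. Borg, A short proof of a cross-intersection theorem of Hilton,
\emph{Discrete Math.} 309 (2009), 4750--4753.

\bibitem{Daykin}
D. E. Daykin, A simple proof of the Kruskal--Katona theorem,
\emph{J. Combin. Theory Ser. A} 17 (1974), 252--253.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of
finite sets, \emph{Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

\bibitem{Frankl}
P. Frankl, On the maximum of the sum of the sizes of non-trivial
cross-intersecting families, \emph{Combinatorica} 44 (2024), 15--35.

\bibitem{FT}
P. Frankl and N. Tokushige, Some best possible inequalities concerning
cross-intersecting families, \emph{J. Combin. Theory Ser. A} 61 (1992),
87--97.

\bibitem{Furedi}
Z. F\"uredi, Cross-intersecting families of finite sets,
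\emph{J. Combin. Theory Ser. A} 72 (1995), 332--339.

\bibitem{Hilton}
A. J. W. Hilton, An intersection theorem for a collection of families
of subsets of a finite set, \emph{J. London Math. Soc. (2)} 15 (1977),
369--376.

\bibitem{HM}
A. J. W. Hilton and E. C. Milner, Some intersection theorems for
systems of finite sets, \emph{Quart. J. Math. Oxford (2)} 18 (1967),
369--384.

\bibitem{Huang}
Y. Huang, A sharp product bound for non-trivial cross-intersecting
families, arXiv:2606.23322 (2026).

\bibitem{HK}
Y. Huang and A. Kupavskii, Structure and properties of large
cross-intersecting families, arXiv:2606.20085 (2026).

\bibitem{KZ}
A. Kupavskii and D. Zakharov, Regular bipartite graphs and intersecting
families, \emph{J. Combin. Theory Ser. A} 155 (2018), 180--189.

\bibitem{Mors}
M. M\"ors, A generalization of a theorem of Kruskal,
\emph{Graphs Combin.} 1 (1985), 167--183.

\bibitem{WZ}
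B. Wu and H. Zhang, On the product of nontrivial cross-intersecting
families, arXiv:2610.34944 (2026).

\bibitem{Zhang}
H. Zhang, The sum of sizes of nontrivial cross-intersecting families,
arXiv:2611.00148 (2026).

\end{thebibliography}

\end{document}
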